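# Strongly surjective linear orders: Cohen reals, minimal suborders and diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear order is strongly surjective if it maps monotonically onto each of its nonempty suborders. We show that uncountable strongly surjective orders exist in the Cohen model and under $\diamondsuit^*$, and that they need not contain a minimal uncountable suborder. This answers two questions of D. Soukup. One of our examples is a Countryman line isomorphic to all of its $\aleph_1$-dense suborders. We also show, relative to an inaccessible cardinal, that $\diamondsuit$ does not imply the existence of an uncountable strongly surjective order.

## 1. Introduction

A linear order $L$ is *strongly surjective* if for every nonempty $K\subseteq L$ there is a monotone (weakly increasing) surjection $L\to K$. An uncountable order is:

- *minimal* if it embeds into each of its uncountable suborders;
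- *Aronszajn* if it contains no copy of $\omega_1$, of its reverse, or of an uncountable set of reals;
- *Countryman* if its square is a countable union of chains;
- *$\aleph_1$-dense* if it has no endpoints and $(x,y)$ has size $\aleph_1$ whenever $x<y$.

### Previous results

Camerlo, Carroy and Marcone [5] obtained uncountable strongly surjective orders from PFA, and asked whether ZFC or CH suffices. Soukup [12] showed that CH does not. Repairing a construction of Baumgartner [2], he also showed that $\diamondsuit^+$ gives one, namely a lexicographically ordered Suslin tree. Polymeris and Martinez-Ranero [10] obtained a strongly surjective Countryman line from $\mathrm{MA}_{\aleph_1}$.

More is known about minimality. Cummings, Eisworth and Moore [6] built a minimal Countryman line from $\diamondsuit$. Shalev [11] built many from a proxy principle, which also holds after adding a Cohen real to a model of CH. Lamei Ramandi [9] showed that $\diamondsuit$ is consistent with no Suslin tree being minimal.

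Three problems about strong surjectivity remained open.

1. Is there an uncountable strongly surjective order in the Cohen model? [12, end of §3]
2. Must an uncountable strongly surjective order contain a minimal suborder? [12, end of §2]
3. CH is too weak to give an uncountable strongly surjective order, and $\diamondsuit^+$ is enough. Is $\diamondsuit$ enough?

### New results

The answers are yes, no and no. We use the following principle.

> $(\mathsf G)$ There are functions $g_\delta:\omega\to\delta$, for limit $\delta<\omega_1$, such that for every $F:\omega_1^{<\omega}\to\omega_1$ there are club many $\delta$ for which $g_\delta(n)=F(g_\delta{\restriction}n)$ for infinitely many $n$.

It follows from $\diamondsuit^*$. It holds after adding uncountably many Cohen reals to any model, and after adding one Cohen real to a model of $\mathfrak b=\aleph_1$ (Proposition 2.1).

**Theorem A.** $(\mathsf G)$ implies that there is a strongly surjective Countryman line which is isomorphic to each of its $\aleph_1$-dense suborders.

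**Theorem B.** $(\mathsf G)$ implies that there is a strongly surjective Aronszajn line with no minimal uncountable suborder.

**Theorem C.** After the Lévy collapse of an inaccessible cardinal to $\omega_2$, $\diamondsuit$ holds and every strongly surjective linear order is countable.

Theorem A also weakens Soukup's hypothesis $\diamondsuit^+$ to $\diamondsuit^*$, and gives a strongly surjective Countryman line in the presence of CH.

### Method

The central idea of [11], which originates in [6], is to build a tree closed under shifts in which every subtree contains a *frozen cone*. One frozen cone is enough to produce an embedding. A surjection requires control of the whole subtree. We arrange that, on a club of levels, *every* node in the closure of a subtree lies in a frozen cone contained in that subtree (Lemma 3.1). This makes a back-and-forth construction reach each point in finitely many steps.

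Limit levels are built from guessed instructions, as in [11] and the microscopic approach of Brodsky and Rinot [4]. Sealing on a club is in the spirit of the almost Suslin trees of Devlin and Shelah [7].

### Conventions

A *model* $M$ is a countable elementary submodel of a large $H(\theta)$ containing the objects under discussion. A *subtree* is an uncountable downward closed subset of a tree. We use the following standard facts (see [2, 13]).

**(F1)** An uncountable subset of a lexicographically ordered Aronszajn tree is an Aronszajn line. An Aronszajn line has size $\aleph_1$ and has an $\aleph_1$-dense suborder. The complement of a countable subset has only countably many convex components.

**(F2)** If $A\in M$ is a subset of an Aronszajn line, then $A\cap M$ is cofinal and coinitial in $A$. This holds because $A$ has a countable cofinal and coinitial subset.

## 2. The guessing principle

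**Proposition 2.1.** $(\mathsf G)$ holds (a) under $\diamondsuit^*$, (b) after adding uncountably many Cohen reals, and (c) after adding one Cohen real to a model of $\mathfrak b=\aleph_1$.

*Proof.* (a) By $\diamondsuit^*$ there are functions $F^\delta_n:\delta^{<\omega}\to\delta$ such that for every $F$, for club many $\delta$, the restriction $F{\restriction}\delta^{<\omega}$ is some $F_n^\delta$. Assume each function is listed infinitely often, and put $g_\delta(n)=F^\delta_n(g_\delta{\restriction}n)$.

(b) The extension has the form $W[\langle g_\delta\rangle]$, where the sequence is generic over $W$ for the finite support product of the posets $\delta^{<\omega}$. Fix $F$. By the countable chain condition, for club many $\delta$ the function $F{\restriction}\delta^{<\omega}$ maps into $\delta$ and lies in $W[\langle g_\gamma:\gamma<\delta\rangle]$. Since $g_\delta$ is generic over this model, it has the required property.

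(c) Fix a $<^*$-increasing unbounded sequence $\langle h_\delta\rangle$ of strictly increasing functions in $\omega^\omega$. Fix surjections $e_\delta:\omega\to\delta$ with $e_\delta(0)=0$. For the Cohen real $c\in\omega^\omega$, put $g_\delta(n)=e_\delta(c(h_\delta(n)))$.

Suppose this fails. As the forcing is countable, there are $p\in\omega^{<\omega}$, $m<\omega$, a name $\dot F$ and a ground model stationary set $E$ such that $p$ forces $g_\delta(n)\ne\dot F(g_\delta{\restriction}n)$ for all $\delta\in E$ and $n\ge m$. By pressing down, assume $e_\delta\circ p$ is the same for all $\delta\in E$. After discarding countably many $\delta$, assume each $h_\delta{\restriction}n$ with $\delta\in E$ is shared by uncountably many members of $E$.

The family $\{h_\delta:\delta\in E\}$ is unbounded. So its tree of initial segments has an infinitely branching node $\tau$ of some length $n\geq m$. Pad $p$ with zeros until its domain includes the range of $\tau$. The resulting condition forces one value $\rho$ for $g_\delta{\restriction}n$, for all $\delta\in E$ with $\tau\subseteq h_\delta$. Extend it to $q$ forcing $\dot F(\rho)=\beta$.

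Choose $\delta\in E$ above $\beta$ with $\tau\subseteq h_\delta$ and $h_\delta(n)\ge|q|$. Then some extension of $q$ forces $g_\delta(n)=\beta$, a contradiction. ∎

## 3. Two trees

Assume $(\mathsf G)$ in Sections 3–5. Fix $\Lambda\in\{\omega,\omega^2\}$. The first choice gives Theorem A and the second gives Theorem B.

### The alphabet

A *letter* is a nonzero, finitely supported function $a:\Lambda\to\mathbb Z$ whose first nonzero value is odd and whose other values are even. Its *depth* is $d(a)=\min\operatorname{supp}(a)$. Order the countable set $\Sigma$ of letters by comparing values at the largest coordinate where they differ.

For $\xi<\Lambda$, call two letters of depth at most $\xi$ equivalent if they agree at all coordinates above $\xi$. The equivalence classes are the *$\xi$-cells*.

**(Σ1)** Each $\xi$-cell is convex in $\Sigma$. Its letters of depth exactly $\xi$ form a copy of $\mathbb Z$ that is cofinal and coinitial in it.

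Indeed, a letter between two members of the cell agrees with them above $\xi$. Its values there are even, so its depth is at most $\xi$. The members of depth $\xi$ are obtained by choosing any odd value at $\xi$ and zeros below.

**(Σ2)** For every $\xi$, each letter has letters of depth at least $\xi$ on both sides.

For this, use letters supported on a single large coordinate.

If $\Lambda=\omega$, let $\sigma^k$ shift a letter by $k\in\mathbb Z$ coordinates. It is defined on the letters of depth at least $-k$. It preserves order and adds $k$ to the depth. **If $\Lambda=\omega^2$, only $k=0$ is allowed**, and $\sigma^0$ is the identity.

Write $|u|$ for the length of a sequence $u$. For sequences of letters with $|r|\le|u|$, let $\varphi_{r,k}(u)$ be the sequence of length $|u|$ that extends $r$ and has value $\sigma^k(u(\alpha))$ at each $\alpha\geq|r|$, provided all these values are defined.

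Call $u$ a *$\xi$-extension* of $s$ if $s\subseteq u$ and $d(u(\alpha))\ge\xi$ whenever $|s|\le\alpha<|u|$. The *frozen cone* $T[s,\xi]$ is the set of $\xi$-extensions of $s$ in a tree $T$.

Let $J=\{\omega\}$ if $\Lambda=\omega$, and $J=\{\omega\cdot(j+1):j<\omega\}$ otherwise. For $\lambda=\omega\cdot(j+1)$, put $\lambda[n]=\omega\cdot j+n$. Fix a letter $a_\xi$ of each depth $\xi$.

### The construction

We build a tree $T\subseteq\Sigma^{<\omega_1}$ with countable levels. Put $T_0=\{\emptyset\}$, and let $T_{\alpha+1}$ consist of all one-letter extensions of members of $T_\alpha$.

An *instruction* is a finite partial function from $J$ to $T$. As we go, we code instructions by ordinals. When $\gamma$ is zero or a limit, the ordinals in $[\gamma,\gamma+\omega)$ code all instructions with values in $T_{<\gamma+\omega}$. Thus for limit $\delta$, the ordinals below $\delta$ code exactly the instructions with values in $T_{<\delta}$.

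A finite or infinite sequence of codes determines a *run* $\langle s^\lambda_n\rangle$, as follows. Start with $s_0^\lambda=\emptyset$ for all $\lambda\in J$. Let $w$ be the $n$th instruction. If $w(\lambda)$ is defined and is a $\lambda[n]$-extension of $s^\lambda_n$, put
$$s^\lambda_{n+1}=w(\lambda)^\frown a_{\lambda[n]}.$$
Otherwise put $s^\lambda_{n+1}=s_n^\lambda{}^\frown a_{\lambda[n]}$.

At a limit $\delta$, take the run of $g_\delta$ and put $b^\lambda_\delta=\bigcup_n s^\lambda_n$. If some $b_\delta^\lambda$ has length less than $\delta$, use instead a sequence in $\delta^\omega$ for which all these unions have length $\delta$. Such a sequence exists by (T2) below, applied to the earlier levels. Define
$$T_\delta=\{\varphi_{r,k}(b^\lambda_\delta): r\in T_{<\delta},\ \lambda\in J,\ k\text{ allowed, and the value is defined}\}.$$
We say that $\varphi_{r,k}(b^\lambda_\delta)$ has *type* $\lambda$.

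For each $\xi<\lambda$, the letters of $b^\lambda_\delta$ eventually have depth above $\xi$. On the other hand, cofinally many of them have depth below $\lambda$.

The following properties are maintained by induction.

**(T1)** $T$ is closed under initial segments, and under $\varphi_{r,k}$ for $r\in T$ whenever it is defined.

**(T2)** If $s\in T$, $\xi<\Lambda$ and $\beta\ge|s|$, then $T[s,\xi]$ has a member of length $\beta$. If $\beta>|s|$ is a limit, this member can be given any type $\lambda>\xi$.

Successor steps are immediate, so consider a limit $\delta$. The proper initial segments of $\varphi_{r,k}(b_\delta^\lambda)$ lie in $T$ by induction. If $|r'|<\delta$, then
$$\varphi_{r',k'}(\varphi_{r,k}(b_\delta^\lambda))=\varphi_{r'',k+k'}(b_\delta^\lambda),$$
where $r''$ is the restriction of the left side to $\max(|r|,|r'|)$. By induction $r''\in T$, which gives (T1). For (T2), choose $\alpha\in[|s|,\delta)$ such that all letters of $b_\delta^\lambda$ from $\alpha$ on have depth at least $\xi$. Take $r\in T[s,\xi]$ of length $\alpha$ and use $\varphi_{r,0}(b^\lambda_\delta)$.

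**Lemma 3.1 (sealing).** Let $m\in\{1,2\}$, and let $U\subseteq T^m$ be closed under taking initial segments in each coordinate. Then club many $\delta$ have the following property.

Suppose $t_i\in T_\delta$ $(i<m)$ have distinct types, and $(t_i{\restriction}\alpha)_{i<m}\in U$ for all $\alpha<\delta$. Then there are $v_i\subsetneq t_i$ and $\xi_i<\Lambda$ with
$$t_i\in T[v_i,\xi_i+1]\qquad\text{and}\qquad\prod_{i<m}T[v_i,\xi_i]\subseteq U.$$

*Proof.* We define two families of functions on $\omega_1^{<\omega}$. Given $p$ of length $n$, let $\langle s^\lambda_n:\lambda\in J\rangle$ be the last stage of its run.

- For $\lambda\in J$ and $\alpha<\omega_1$, let $F_{\lambda,\alpha}(p)$ code an instruction that sends $\lambda$ to a $\lambda[n]$-extension of $s_n^\lambda$ of length at least $\alpha$.
- Let $D=(\lambda_i,r_i,k_i)_{i<m}$, with the $\lambda_i$ distinct and $r_i\in T$. Suppose there are $u_i\in T[s_n^{\lambda_i},\lambda_i[n]]$ such that $(\varphi_{r_i,k_i}(u_i))_{i<m}$ is defined and is not in $U$. Then let $F_D(p)$ code one such instruction $\lambda_i\mapsto u_i$. Otherwise let $F_D(p)=0$.

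By $(\mathsf G)$ and a diagonal intersection, for club many $\delta$ the sequence $g_\delta$ agrees infinitely often with every one of these functions for which $\alpha<\delta$, respectively all $r_i\in T_{<\delta}$. Fix such a $\delta$. The functions $F_{\lambda,\alpha}$ ensure that $g_\delta$ itself was used at stage $\delta$.

Write $t_i=\varphi_{r_i,k_i}(b_\delta^{\lambda_i})$, and let $D$ be the corresponding tuple. Choose $n$ with $g_\delta(n)=F_D(g_\delta{\restriction}n)$, so large that $n\ge|k_i|$ and $|s_n^{\lambda_i}|\ge|r_i|$ for each $i$.

If nodes $u_i$ as above existed, the chosen ones would be initial segments of the $b_\delta^{\lambda_i}$. Their images would be proper initial segments of the $t_i$, and so would form a tuple in $U$. Hence no such nodes exist.

Put $v_i=\varphi_{r_i,k_i}(s_n^{\lambda_i})$ and $\xi_i=\lambda_i[n+k_i]$. By (T1), $\varphi_{r_i,k_i}$ maps $T[s_n^{\lambda_i},\lambda_i[n]]$ onto $T[v_i,\xi_i]$. So $t_i\in T[v_i,\xi_i]$, and the product of these cones lies in $U$. Finally, lengthen $v_i$ along $t_i$ until all remaining letters have depth above $\xi_i$. ∎

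In particular, every subtree of $T$ contains a frozen cone. Frozen cones are not chains, so $T$ is an Aronszajn tree.

## 4. The isomorphism theorem

Antichains of $T$ carry the lexicographic order. For an antichain $K$, let $S^K$ be the set of proper initial segments of members of $K$, and let $K_s=\{x\in K:s\subseteq x\}$. Note that $K\cap S^K=\emptyset$.

The *label* of $t$ with respect to $K$ is the least $\xi$ with $T[t,\xi]\subseteq S^K$, if there is one. Labels are never $0$, because each member of $S^K$ has an extension in $K$.

Call $K$ *rich* if, for all $x<y$ in $K$ and all $0<\xi<\Lambda$, there is $s\in T$ such that $K_s\subseteq(x,y)$ and every member of $T[s,\xi]$ has label $\xi$.

**Theorem 4.1.** Let $K$ and $K'$ be $\aleph_1$-dense antichains of $T$. If $\Lambda=\omega$, or if both are rich, then $K\cong K'$.

*Proof.* Fix a club $C$ of ordinals of the form $M\cap\omega_1$ at which Lemma 3.1 holds for both $S^K$ and $S^{K'}$. For $\delta\in C$, any $t\in T_\delta$ whose proper initial segments lie in $S^K$ is itself in $S^K$ and has a label. In particular $K\cap T_\delta=\emptyset$. The same holds for $K'$.

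A *$\gamma$-piece* of $K$ is a nonempty convex subset without endpoints that is a union of sets $K_v$ with $|v|=\gamma$. We alternate two ways of splitting.

**Splitting a piece.** Let $B$ be a $\gamma$-piece, and let $\delta=M\cap\omega_1\in C$ be above $\gamma$. Put $B/\delta=\{x{\restriction}\delta:x\in B\}$, where $x{\restriction}\delta=x$ if $|x|<\delta$. This is a countable antichain. Call its members *short* if their length is below $\delta$, and *long* otherwise. Then $B$ is the ordered sum, over $B/\delta$, of the short members and the sets $K_t$ for long $t$.

*Claim.* $B/\delta$ has no endpoints, and between any two members there are both short and long members. If $K$ is rich, there are long members of every nonzero label between any two members.

Let $t$ be long. Take $s\subsetneq t$ and $\xi$ with $t\in T[s,\xi]\subseteq S^K$. For any $\alpha$ with $\max(|s|,\gamma)\le\alpha<\delta$, use (Σ2) to choose letters $a<t(\alpha)<a'$ of depth at least $\xi$. Both $(t{\restriction}\alpha)^\frown a$ and $(t{\restriction}\alpha)^\frown a'$ lie in $T[s,\xi]$. Each has a short extension in $B/\delta$ by elementarity, and a long one by (T2). Hence $t$ is a limit from both sides of short members and of long members.

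Between two short members there are uncountably many elements of $K$, and hence there is a long member. No short member is an endpoint, because $B$ has no endpoints. This proves the first assertion.

For the second, take short members $x<y$ and $0<\xi<\Lambda$. Choose a witness $s\in M$ to richness. By (T2), $T[s,\xi]$ has a member of length $\delta$. It is a long member of label $\xi$ between $x$ and $y$. The claim is proved.

**Splitting a cone.** Let $t$ have label $\xi$. No $x\in K_t$ lies in $T[t,\xi+1]$. So each $x\in K_t$ extends $u^\frown a$ for a unique $u\in T[t,\xi+1]$ and a unique letter $a$ of depth at most $\xi$. Thus $K_t$ is partitioned into the *blocks*
$$B(u,I)=\bigcup_{a\in I}K_{u^\frown a},\qquad u\in T[t,\xi+1],\quad I\text{ a }\xi\text{-cell}.$$
If $a\in I$ has depth exactly $\xi$, then $u^\frown a\in T[t,\xi]\subseteq S^K$. By (Σ1), therefore, $B(u,I)$ is a $(|u|+1)$-piece. The order of the blocks is read off from the antichain
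$$E(t,\xi)=\{u^\frown a:u\in T[t,\xi+1],\ d(a)=\xi\}.$$

Suppose $t'$ has the same length as $t$ and has label $\xi'$ with respect to $K'$. Suppose also that $\xi'=\xi$ or $\Lambda=\omega$. Put $k=0$ in the first case and $k=\xi'-\xi$ in the second. Then $\varphi_{t',k}$ is a bijection $E(t,\xi)\to E(t',\xi')$ that preserves length, order and the grouping into cells. It induces an order-preserving bijection between the blocks of $K_t$ and those of $K'_{t'}$.

**The recursion.** Start by matching the $0$-pieces $K$ and $K'$. Given matched $\gamma$-pieces $B$ and $B'$, let $\delta$ be the least member of $C$ above $\gamma$.

By the claim and Cantor's back-and-forth argument, there is an isomorphism $B/\delta\to B'/\delta$ that preserves shortness and longness. In the rich case, choose it to preserve labels too. Match corresponding short members, which are points of $K$ and $K'$. For corresponding long members $t,t'$, match the blocks of $K_t$ and $K'_{t'}$ as above. Repeat with each matched pair of blocks.

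After $\omega$ rounds, the matched points form an order-preserving partial bijection from $K$ to $K'$. It remains to show that every point is matched.

Suppose $x\in K$ is not. Following $x$ through the rounds gives $\delta_0<\delta_1<\cdots$ in $C$, labels $\xi_n$ of $x{\restriction}\delta_n$, and positions $\beta_n\in[\delta_n,\delta_{n+1})$ with
$$d(x(\beta_n))\le\xi_n.$$
Let $\delta=\sup_n\delta_n\in C$. By Lemma 3.1 there are $s\subsetneq x{\restriction}\delta$ and $\xi$ with $x{\restriction}\delta\in T[s,\xi+1]$ and $T[s,\xi]\subseteq S^K$.

Take $n$ with $\delta_n\ge|s|$. Then $T[x{\restriction}\delta_n,\xi]\subseteq S^K$, so $\xi_n\le\xi$. But $d(x(\beta_n))\ge\xi+1$, a contradiction. The same argument applies to $K'$. ∎

**Lemma 4.2.** For every $r\in T$ there is a rich $\aleph_1$-dense antichain $A(r)$ of extensions of $r$.

*Proof.* For $v\in T$, let $Q_v$ be the set of extensions of $v$ in $T$ of length $|v|+\omega$. By (Σ2) and (T2), it is a countable dense order without endpoints. Partition it into dense sets $Q^\xi_v$ $(\xi<\Lambda)$.

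The *children* of $v$ are the sequences $u^\frown a_0$, where $u\in T[s,\xi]$, $s\in Q_v^\xi$ and $\xi>0$. Since $a_0$ has depth $0$, the children together with $Q^0_v$ form an antichain. Let $A(r)$ be the union of the sets $Q_v^0$, as $v$ ranges over $r$ and its descendants in finitely many generations. Thus $A(v)$ is the union of $Q_v^0$ and the sets $A(w)$ for children $w$ of $v$.

For distinct $x,y\in A(r)$ there is a last $v$ with $x,y\in A(v)$. They extend distinct members of the antichain just described. So $A(r)$ is an antichain. It has no endpoints because $Q_r$ has none.

Let $v$ be $r$ or a descendant, and let $s\in Q_v^\xi$ with $\xi>0$. Then $T[s,\xi]\subseteq S^{A(r)}$, so $A(r)_s$ is uncountable. In each member of $A(r)_s$, the first letter after $s$ of depth below $\xi$ is $a_0$. There are letters other than $a_0$ of every depth, so each member of $T[s,\xi]$ has label exactly $\xi$.

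Finally, take $x<y$ in $A(r)$, the last $v$ as above, and $\xi>0$. If $x$ and $y$ extend different members of $Q_v$, choose $s\in Q_v^\xi$ between them. Otherwise $x$ extends a child $w$ of $v$ that $y$ does not extend, and we choose $s\in Q^\xi_w$ to the right of $x$. In both cases $A(r)_s\subseteq(x,y)$. This proves richness and $\aleph_1$-density. ∎

**Corollary 4.3.** $L=A(\emptyset)$ is a strongly surjective Aronszajn line.

*Proof.* It is Aronszajn by (F1). For nonempty $K\subseteq L$, the antichain $K^+=\bigcup_{x\in K}A(x)$ is the ordered sum of the $A(x)$, so it maps monotonically onto $K$. It has no endpoints, and each of its open intervals contains an open interval of some $A(x)$. Labels of extensions of $x$ are the same for $K^+$ as for $A(x)$. So $K^+$ is rich and $\aleph_1$-dense, and $L\cong K^+$ by Theorem 4.1. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

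Take $\Lambda=\omega$. By Theorem 4.1 and Corollary 4.3, we need only show that $L$ is Countryman. We adapt Todorčević's argument [14]. Two facts follow by induction on length.

1. For $t\in T$, the function $d\circ t$ is finite-to-one. At a limit, this uses that the depths along $b^\omega_\delta$ tend to infinity.
2. For $u,v\in T_\beta$ there are a finite $D\subseteq\beta$ and integers $k_0,\dots,k_{|D|}$ such that $v(\alpha)=\sigma^{k_j}(u(\alpha))$ whenever $\alpha\notin D$ and $|D\cap\alpha|=j$. At a limit, this uses that $u$ and $v$ are shifts of $b_\beta^\omega$ on a final segment.

By symmetry, it suffices to cover the pairs $(x,y)\in L^2$ with $|x|\le|y|$ by countably many chains. Given such a pair, choose $D$ and the $k_j$ for $x$ and $y{\restriction}|x|$. Choose $n$ so that the letters $x(\beta),y(\beta)$ for $\beta\in D$ are supported in $\{0,\dots,n\}$. The set
$$F=\{\alpha<|x|:d(x(\alpha))\le n\text{ or }d(y(\alpha))\le n\}$$
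is finite and contains $D$. The *colour* of $(x,y)$ records $n$, the $k_j$, the finite list of pairs $(x(\beta),y(\beta))$ for $\beta\in D$, and the places that members of $D$ occupy in the increasing enumeration of $F$. There are countably many colours.

Let $(x',y')$ have the same colour, with associated sets $D'$ and $F'$. We show that the two pairs are comparable. We may assume $x\neq x'$. As $L$ is an antichain, there is a least $\Delta<\min(|x|,|x'|)$ with $(x(\Delta),y(\Delta))\ne(x'(\Delta),y'(\Delta))$.

Then $F\cap\Delta=F'\cap\Delta$. Hence $D\cap\Delta=D'\cap\Delta$; let $j$ be its size. The recorded letters show that $\Delta\notin D\cap D'$.

If $\Delta\notin D\cup D'$, then $y(\Delta)=\sigma^{k_j}(x(\Delta))$ and $y'(\Delta)=\sigma^{k_j}(x'(\Delta))$. Both coordinates therefore split at $\Delta$ in the same direction.

Otherwise, say $\Delta\in D\setminus D'$. Then $\Delta\notin F'$, since it would occupy the same place in $F'$ as in $F$ and would belong to $D'$. So $x'(\Delta)$ and $y'(\Delta)$ have depth above $n$. They are shifts of one another, so their last nonzero values have the same sign. Since $x(\Delta)$ and $y(\Delta)$ are supported in $\{0,\dots,n\}$, this sign decides both comparisons.

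Thus each colour class is a chain. ∎

### Proof of Theorem B

Take $\Lambda=\omega^2$. By Corollary 4.3, it suffices to show that no uncountable $X\subseteq L$ is minimal.

The subtree $S^X$ contains a frozen cone $T[r,\xi]$. Fix $\lambda\in J$ above $\xi$. For each $u\in T[r,\lambda]$, choose $y_u\in X$ extending $u^\frown a_\xi$. The nodes $u^\frown a_\xi$ form an antichain. So the $y_u$ are distinct, and $Y=\{y_u:u\in T[r,\lambda]\}$ is uncountable.

Suppose $f:X\to Y$ is an order embedding. Let
$$U=\{(v,w)\in T^2:\ v\subseteq x\text{ and }w\subseteq f(x)\text{ for some }x\in X\}.$$
Take $\delta=M\cap\omega_1$ at which Lemma 3.1 holds for $U$. By (T2) there is $t\in T[r,\xi]\cap T_\delta$ of type $\lambda$. Choose $x\in X$ extending $t$, and let $f(x)=y_u$.

Since $x\notin M$ and $f$ is injective, $u\notin M$. So $|u|\geq\delta$. The node $t'=u{\restriction}\delta$ lies in $T[r,\lambda]$. It cannot have type $\lambda$, because $b^\lambda_\delta$ has cofinally many letters of depth below $\lambda$.

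Lemma 3.1, applied to $(t,t')$, gives $T[v,\eta]\times T[w,\eta']\subseteq U$ for some $v,w,\eta,\eta'$. Choose letters $a<a'$ of depth at least $\max(\eta,\eta')$. Both $(v^\frown a,w^\frown a')$ and $(v^\frown a',w^\frown a)$ belong to $U$. Their witnesses satisfy $x_0<x_1$ and $f(x_0)>f(x_1)$, a contradiction. ∎

## 6. Diamond is not enough

Let $\kappa$ be inaccessible and let $H$ be generic for $\mathrm{Coll}(\omega_1,{<}\kappa)$. We use these standard facts about the Lévy collapse.

- In $V[H]$, CH holds, $\kappa=\omega_2$, and $\diamondsuit(E)$ holds for every stationary $E\subseteq\omega_1$.
- Each subset of $\omega_1$ lies in an *intermediate model* $W$ in which $\kappa$ is inaccessible and over which $V[H]$ is again a $\mathrm{Coll}(\omega_1,{<}\kappa)$-extension.
- If $Q\in W$ is $\sigma$-closed of size less than $\kappa$, then $V[H]$ is a $\sigma$-closed extension of a $Q$-extension of $W$.

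We also quote two results.

**(S)** (Soukup [12, §3]) If $2^{\aleph_0}<2^{\aleph_1}$, then every uncountable strongly surjective order is Aronszajn.

**(B)** (Baumgartner [3, Lemma 3.1]) In a $\sigma$-closed forcing extension, every subtree of a ground model $\omega_1$-tree contains a ground model subtree.

Suppose that in $V[H]$ there is an uncountable strongly surjective order $L$. By (S) it is Aronszajn. We take its underlying set to be $\omega_1$ and write $<_L$ for its order.

An *$\alpha$-gap* is a convex component of $L\setminus\alpha$. Let $P$ be the tree of pairs $(\alpha,I)$, where $I$ is an $\alpha$-gap, ordered by $(\alpha,I)\le(\beta,I')$ if $\alpha\le\beta$ and $I\supseteq I'$. By (F1), $P$ is an $\omega_1$-tree. Incomparable nodes have disjoint gaps.

We reach a contradiction in four steps. The first is an analogue, for monotone maps, of Lamei Ramandi's theorem [9, §2].

### Step 1. Every $\aleph_1$-dense $X\subseteq L$ has uncountably many pairwise disjoint nonempty open intervals.

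Suppose $X$ does not. Take an intermediate model $W$ containing $L$ and $X$. In $V[H]$ there is a set $K\subseteq X$ generic over $W$ for countable partial functions from $X$ to $2$. It is uncountable and includes no uncountable set from $W$. By strong surjectivity, it is the range of a monotone map on $L$.

Work in $W$. Some condition $p$ of the $\sigma$-closed collapse forces that $\dot f:L\to X$ is monotone, and that its range is uncountable but includes no uncountable ground model set. For $q\le p$, call an interval $[a,a']$ of $X$, with $a<_La'$, *$q$-free* if there is no $b\in L$ with $q\Vdash\dot f(b)\in[a,a']$.

*Every nonempty open interval $Z$ of $X$ contains a $q$-free interval.* Suppose $Z$ does not. Let some $r\le q$ force $\dot f(y)=x$, where $x\in Z$. Given $a<_Lx$ in $X$, choose $[c,c']\subseteq Z$ strictly between $a$ and $x$, and choose $b$ with $q\Vdash\dot f(b)\in[c,c']$. Since $r$ forces $\dot f(b)<_L\dot f(y)$, we have $b<_Ly$. Hence $q\Vdash a<_L\dot f(y)$. Arguing symmetrically on the right, we get $q\Vdash\dot f(y)=x$.

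So $q$ forces $Z\cap\operatorname{ran}\dot f$ to be a ground model set. That set meets every nontrivial closed subinterval of $Z$, so it is uncountable by (F1). This contradicts the choice of $p$.

For each $q\le p$, fix a maximal family $\mathcal F_q$ of $q$-free intervals with disjoint interiors. It is countable by our assumption on $X$. By maximality and the assertion just proved, any two points of $X\setminus\bigcup\mathcal F_q$ are separated by an endpoint of a member of $\mathcal F_q$. So $X\setminus\bigcup\mathcal F_q$ is countable by (F1).

Take a model $M$ and put $\delta=M\cap\omega_1$. Let $q\le p$ be in $M$, and let $I,I'$ be $\delta$-gaps. We find $q'\le q$ in $M$ forcing $\dot f[I']\cap I=\emptyset$.

We may assume $I$ meets $X$. A point of $I\cap X$ is outside $M$, so it lies in some $[a,a']\in\mathcal F_q$. Here $a,a'\in M$, and hence $a<_LI<_La'$. Fix $y\in I'$. By $q$-freeness and symmetry, we may assume that some extension of $q$ forces $\dot f(y)<_La$. The set of all points of $L$ with this property belongs to $M$. By (F2) it has a member $b\in M$ above $y$, and hence above $I'$. Any $q'\le q$ in $M$ forcing $\dot f(b)<_La$ is as required.

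There are only countably many pairs $(I,I')$. Treat them in turn and take a lower bound. It forces $\dot f[L\setminus\delta]\subseteq\delta$, so it forces the range of $\dot f$ to be countable. This is a contradiction.

### Step 2. Every subtree $S$ of $P$ has an uncountable antichain.

For each $\alpha$, choose $(\alpha,I_\alpha)\in S$ and $x_\alpha\in I_\alpha$. Let $X$ be an $\aleph_1$-dense subset of the uncountable set $\{x_\alpha:\alpha<\omega_1\}$. By Step 1, $X$ has uncountably many disjoint intervals $(a,b)$. Since $X$ is densely ordered, the corresponding intervals of $L$ are also disjoint. Each contains some $x_\alpha$ with $a,b\in\alpha$, and therefore includes $I_\alpha$. These nodes $(\alpha,I_\alpha)$ form an uncountable antichain in $S$.

### Step 3. $P$ has an antichain meeting a stationary set of levels.

An intermediate model containing $P$ has fewer than $\kappa$ subtrees of $P$. By (B) and Step 2, in $V[H]$ there are therefore uncountable antichains $A_i$ $(i<\omega_1)$ such that every subtree of $P$ includes one of them. (Such families were studied by Hanazawa [8].) Work in an intermediate model $W$ containing $P$ and this sequence.

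$(*)$ *Let $M$ be a model, $\delta=M\cap\omega_1$ and $t\in P_\delta$. For every $h:\omega_1\to\omega_1$ in $M$ there are $i<\delta$ and $v\in A_i$ with $v<t$ and $\operatorname{ht}(v)\ge h(i)$.*

To see this, let $S$ be the set of $u\in P$ for which there are no $i$ and $v\in A_i$ with $v\le u$ and $\operatorname{ht}(v)\ge h(i)$. This set is downward closed and includes no $A_i$, so it is countable. As $S\in M$, some $u<t$ lies outside $S$. Since $u\in M$, witnesses $i,v$ can be found in $M$. This proves $(*)$.

Force with countable partial functions from $P$ to $\omega_1$, and let $\ell:P\to\omega_1$ be the generic function. For $v\in P$, let $Z_v$ consist of all $t$ for which there is a chain
$$v=v_0<v_1<\cdots<t\quad\text{with}\quad v_{n+1}\in A_{\ell(v_n)}\ \text{ and }\ \sup_n\operatorname{ht}(v_n)=\operatorname{ht}(t).$$
Each $A_i$ is an antichain, so comparable members of $Z_v$ have the same chain and hence the same height. Thus $Z_v$ is an antichain.

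Suppose $p$ forces that no $Z_v$ meets stationarily many levels. By diagonal intersection, $p$ forces some $\dot C$ to be a club such that $Z_v\cap P_\delta=\emptyset$ whenever $\operatorname{ht}(v)<\delta\in\dot C$. Take a model $M$, put $\delta=M\cap\omega_1$, and fix $t\in P_\delta$. List the dense open sets in $M$ as $D_n$ $(n<\omega)$.

We choose conditions $p_n\in M$ and nodes $v_n<t$, with $v_n$ higher than every member of $\operatorname{dom}p_n$. Start with $p_0=p$ and any suitable $v_0$.

Given $p_n$ and $v_n$, choose in $M$ a sequence $\langle q_i:i<\omega_1\rangle$ such that $q_i\in D_n$ extends $p_n\cup\{(v_n,i)\}$. Choose $h\in M$ with $h(i)$ above the heights of all members of $\operatorname{dom}q_i$. Apply $(*)$ to get $i<\delta$ and $v_{n+1}\in A_i$ below $t$ with height at least $h(i)$. Put $p_{n+1}=q_i$.

The condition $\bigcup_np_n$ is $M$-generic, so it forces $\delta\in\dot C$. Its domain includes $P_{<\delta}$, so the heights of the $v_n$ converge to $\delta$. It therefore forces $t\in Z_{v_0}$, a contradiction.

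So this forcing adds an antichain meeting stationarily many levels. The model $V[H]$ is a $\sigma$-closed extension of such an extension of $W$, and $\sigma$-closed forcing preserves stationary sets.

### Step 4. $L$ is not strongly surjective.

This is a diagonalization in the style of [1] and [12]. By Step 3 there are a stationary set $E$ and pairwise disjoint $\delta$-gaps $I_\delta$ $(\delta\in E)$. Pick $x_\delta\in I_\delta$. Let $\langle f_\delta:\delta\in E\rangle$, with $f_\delta:\delta\to\delta$, be a $\diamondsuit(E)$-sequence guessing functions from $\omega_1$ to $\omega_1$.

Call $\delta\in E$ *filled* if there is $y\in L\setminus\delta$ such that
$$b<_Ly\iff f_\delta(b)<_Lx_\delta\qquad\text{for all }b\in\delta.\tag{†}$$
Let
$$K=\{x_{\min E}\}\cup\{x_\delta:\delta\in E\text{ is not filled}\}.$$
Suppose $f:L\to K$ is a monotone surjection. Choose a model $M$ with $\delta=M\cap\omega_1\in E$ and $f{\restriction}\delta=f_\delta$. Note that $\delta>\min E$.

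If $\delta$ were not filled, then $x_\delta\in K$. As $x_\delta\notin M$, any $y$ with $f(y)=x_\delta$ would lie outside $\delta$ and satisfy (†). So $\delta$ is filled, and consequently $K\cap I_\delta=\emptyset$.

Let $y\in L\setminus\delta$ satisfy (†). Then $f(y)\notin I_\delta$. Suppose $f(y)<_Lx_\delta$. There is $a\in\delta$ with $f(y)\le_La<_Lx_\delta$. The set $\{b:f(b)\le_La\}$ belongs to $M$ and contains $y$. By (F2) it contains some $b\in\delta$ with $y<_Lb$. But $f_\delta(b)<_Lx_\delta$, contradicting (†). The case $x_\delta<_Lf(y)$ is symmetric.

Hence $L$ does not map monotonically onto $K$. This contradiction proves Theorem C. ∎

## 7. Concluding remarks

In the model of Theorem C there are minimal Countryman lines, by [6], but no uncountable strongly surjective order. Adding one Cohen real to it produces the orders of Theorems A and B.

We do not know whether the inaccessible cardinal is needed in Theorem C. We also leave open the variants of Soukup's questions concerning the Sacks and Miller models, and concerning minimal suborders of strongly surjective sets of reals.
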